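\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OF}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Double cosets, test vectors and central $L$-values for GL(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
File, Martin and Pitale proved that an explicit translate of the newvector of a
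representation $\pi$ of $p$-adic $\GL_2$ is a test vector for every character of a
nonsplit torus that is at least as ramified as $\pi$. We give a short proof based on
one lemma about $2\times 2$ matrices. It uses no model or classification of $\pi$, and
it treats ramified and unramified tori together. It also evaluates the local toric
integral, and so recovers their explicit form of Waldspurger's formula.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Global results}

Fix a quadratic extension $L/F$ of number fields, with associated quadratic character
$\eta$. Consider a cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$ with
trivial central character and a character $\Omega$ of $\A_L^\times/L^\times\A_F^\times$
such that $\epsilon(1/2,\pi_L\otimes\Omega)=1$. By \cite{Wa}, \cite{Tu} and \cite{Sa},
exactly one quaternion algebra $D\supset L$ carries a Jacquet--Langlands transfer $\pi'$
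of $\pi$ with $\Hom_{L_v^\times}(\pi'_v,\Omega_v)\neq0$ for every $v$. Waldspurger's
formula expresses the square of the absolute value of the period
\[
 P_D(\phi)=\int_{L^\times\A_F^\times\backslash\A_L^\times}\phi(t)\,\Omega^{-1}(t)\,dt,
 \qquad \phi\in\pi',
\]
through $L(1/2,\pi_L\otimes\Omega)$ and a product of local integrals. To make it
explicit, one has to choose $\phi$ so that these integrals are nonzero, and then
evaluate them.

When $\pi$ and $\Omega$ are nowhere both ramified, this was done by Martin and
Whitehouse \cite{MW} with the test vectors of Gross and Prasad \cite{GP}. File, Martin
and Pitale \cite{FMP} allowed joint ramification, under the following condition on
conductor exponents:
\begin{equation}\label{cond}
 c(\Omega_v)=0\quad\text{or}\quad c(\Omega_v)\ge c(\pi_v)
 \qquad\text{at each finite $v$ that does not split in $L$.}
\end{equation}

Write $\Delta,\Delta_L$ for the absolute discriminants of $F,L$, write $e_v$ for the
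ramification index of $L_v/F_v$, and write $c(\Omega)$ for the absolute norm of the
conductor of $\Omega$. The finite places where $\pi$ and $\Omega$ ramify form sets
$S(\pi)$ and $S(\Omega)$. Let $S_0$ consist of the finite $v$ with $c(\pi_v)\ge2$,
together with those where $c(\pi_v)=1$, $c(\Omega_v)=0$ and $e_v=2$. All $L$-functions
include their archimedean factors. A subscript $S$ keeps the Euler factors in $S$, and a
superscript removes them. The period $P_D$ and the Petersson product $(\cdot,\cdot)$ on
$\pi'$ are taken with respect to products of local Tamagawa measures.

\begin{theorem}[{\cite[Theorem 1.1]{FMP}}]\label{thm-global}
Assume \eqref{cond}. For the vector $\phi\in\pi'$ and the archimedean constants $C_v$ of
Section \ref{sec-global},
\begin{multline*}
 \frac{|P_D(\phi)|^2}{(\phi,\phi)}
 =\frac12\sqrt{\frac{\Delta}{c(\Omega)\Delta_L}}\;
 L_{S(\Omega)}(1,\eta)\,L_{S(\pi)\cup S(\Omega)}(1,\eta)\,
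 L_{S(\pi)\cap S(\Omega)}(1,1_F)\,L^{S(\pi)}(2,1_F)\\
 \times\prod_{v\in S(\pi)\setminus S(\Omega)}e_v\ \prod_{v\mid\infty}C_v\cdot
 \frac{L^{S_0}(1/2,\pi_L\otimes\Omega)}{L^{S_0}(1,\pi,\Ad)}.
\end{multline*}
\end{theorem}

The difficulty in this theorem lies at the nonsplit places of joint ramification. It is
resolved by the main local theorem of \cite{FMP}, restated below as Theorem
\ref{thm-field}. Our purpose is to give a simpler proof of that theorem. The same proof
produces the local factor needed for Theorem \ref{thm-global}.

\subsection{Local results}

Now let $F$ be a $p$-adic field with integers $\OF$, maximal ideal $\p=\varpi\OF$ and
residue field of order $q$. Let $L$ be a separable quadratic $F$-algebra, and embed
$L^\times$ as a torus $T$ in $G=\GL_2(F)$. Let $\pi$ be an infinite-dimensional
irreducible admissible representation of $G$ with central character $\omega$ and
newvector $\phi_0$, and let $\Omega$ be a character of $T$ extending $\omega$. Neither
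$\pi$ nor $\Omega$ is assumed unitary. A \emph{test vector} is a vector on which some
element of $\Hom_T(\pi,\Omega)$ is nonzero. Put
$w=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.

\subsubsection{The split case}

This case is a standard zeta integral computation, as in \cite[Theorem 1.6]{FMP}. We
include it because the global formula uses it.

\begin{theorem}\label{thm-split}
Let $T$ be the diagonal torus and $\Omega(\diag(x,y))=\Omega_1(x)\Omega_2(y)$. Put
$h_i=\left[\begin{smallmatrix}1&\varpi^{-c(\Omega_i)}\\0&1\end{smallmatrix}\right]$.
Then $\dim\Hom_T(\pi,\Omega)=1$. If $c(\Omega_1)=0$ or $L(1/2,\pi\otimes\Omega_1^{-1})$
is finite, then $\pi(h_1)\phi_0$ is a test vector. If the same condition holds for
$\Omega_2$, then $\pi(wh_2)\phi_0$ is a test vector.
\end{theorem}

\subsubsection{The field case}

\begin{theorem}[{\cite[Theorem 1.7]{FMP}}]\label{thm-field}
Let $L$ be a field, embedded as in Section \ref{sec-torus}. Put $n=c(\pi)$ and
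$c=c(\Omega)$, and suppose $c\ge n>0$. Then $\dim\Hom_T(\pi,\Omega)=1$, and each of the
groups
\begin{equation}\label{groups}
 \mat{1+\p^n}{\p^c}{\p^{n-c}}{\OF^\times},\qquad
 \mat{\OF^\times}{\p^c}{\p^{n-c}}{1+\p^n}
\end{equation}
fixes exactly one line in $\pi$, whose nonzero elements are test vectors.
\end{theorem}

The first group is $hK_1(\p^n)h^{-1}$ with $h=\diag(\varpi^{c-n},1)w$. Both groups appear
in the statement in \cite{FMP}, so we treat both.

Here is the idea. Let $\Phi$ be the normalized matrix coefficient of $\pi(h)\phi_0$. It
is bi-invariant under a compact group $P$ of matrices with top row $(1,0)$. For $g$ not
lower triangular, the double coset $PgP$ can be read off from the top rows of $g$ and
$g^{-1}$. We use this fact twice. On the torus, it shows that the integral of
$\Phi\Omega^{-1}$ is a volume times $1-\kappa$, where $\kappa$ is a single value of
$\Phi$. On the group $hK_1(\p^{n-1})h^{-1}$, where $\Phi$ has mean zero by the definition
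of the conductor, it shows that $\kappa$ is $0$, $-1/q$ or $-1/(q-1)$. So the integral is
nonzero.

\subsubsection{Relation to earlier proofs}

The proof in \cite[Sections 4 and 5]{FMP} has separate arguments for principal series,
twists of Steinberg, minimal supercuspidals and nonminimal supercuspidals. The last two
rest on the theory of strata. The toric integral is then computed in
\cite[Section 6]{FMP}, for unitary $\pi$ with $\omega=1$, from coset representatives and
values of the Whittaker newform.

The closest argument to ours is that of Cai, Shu and Tian \cite[Section 3D]{CST}. They
sum the matrix coefficient over explicit coset representatives in the torus, grouped by
valuation, and reach an expression of the form $1-\kappa$, with a separate formula when
$L/F$ is ramified and $c=1$. They then compute the values of the matrix coefficient that
remain. The use of this integral and the shape $1-\kappa$ of the answer are therefore not
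new. What we add is Lemma \ref{lem-coset} and its two applications. They remove the coset
representatives, the cases for $L/F$, and every explicit formula for a vector or matrix
coefficient of $\pi$. The remaining ingredient, that a newvector has trace zero to lower
level, is classical in Atkin--Lehner theory.

Vatsal \cite{Va} gave a different simplification for sufficiently ramified $\Omega$. It
is based on the Casselman--Silberger decomposition of $\pi|_{\GL_2(\OF)}$, the
irreducibility of its constituents, and a count of the characters of $T$ that they
contain. We need none of these, and we obtain the value of the integral as well as its
nonvanishing.

\subsection{Outline}

Section \ref{sec-setup} fixes notation and Section \ref{sec-split} recalls the split
case. The new argument is Section \ref{sec-field}, which proves Theorem \ref{thm-field}
and depends only on Section \ref{sec-setup}. Sections \ref{sec-local} and
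\ref{sec-global} deduce Theorem \ref{thm-global} from Waldspurger's formula. We do not
revisit the applications to average values in \cite{FMP}.

\section{Local setup}\label{sec-setup}

Let $v$ be the valuation of $F$, let $Z\cong F^\times$ be the center of $G$, and put
$\zeta(j)=(1-q^{-j})^{-1}$. We read $1+\p^0$ as $\OF$. For a character $\chi$ of
$F^\times$, let $c(\chi)$ be the least $m\ge0$ with $\chi$ trivial on
$\OF^\times\cap(1+\p^m)$.

\subsection{Subgroups and representations}

Let $K_0(\p^m)$ and $K_1(\p^m)$ be the subgroups of $\GL_2(\OF)$ whose bottom rows lie in
$\p^m\times\OF$ and $\p^m\times(1+\p^m)$ respectively. We use two standard theorems.

\begin{itemize}
\item \emph{Newvectors} \cite{Ca}. There is a least $m\ge0$ such that $K_1(\p^m)$ fixes a
nonzero vector of $\pi$. This $m$ is $c(\pi)$, and the fixed space is then a line
$\C\phi_0$. The contragredient $\pi\otimes\omega^{-1}$ has the same conductor.
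\item \emph{Uniqueness} \cite{Wa}. One has $\dim\Hom_T(\pi,\Omega)\le1$.
\end{itemize}

Given an integer $s\ge0$, put $h=\diag(\varpi^s,1)w$ and define, for $m\ge0$,
\[
 H_m=hK_1(\p^m)h^{-1}
 =\left\{g\in\mat{1+\p^m}{\p^{s+m}}{\p^{-s}}{\OF}:\det g\in\OF^\times\right\},
 \qquad P=\mat{1}{0}{\p^{-s}}{\OF^\times}.
\]
Then $P$ is a subgroup of every $H_m$. Let $r(g)=(1,0)g$ denote the top row of $g$. The
orbits of $P$ on row vectors are
\begin{equation}\label{orbit}
 (x,y)P=(x+y\p^{-s})\times y\OF^\times .
\end{equation}
In particular $P$ fixes $r(1)=(1,0)$.

\subsection{The torus}\label{sec-torus}

Suppose $L$ is a field, with integers $\OF_L$ and associated quadratic character $\eta$.
The embedding used in \cite{FMP} has the form
\[
 x+y\xi_0\longmapsto\mat{x}{\mathbf cy}{-\mathbf ay}{x-\mathbf by},
\]
where $\mathbf a,\mathbf b\in\OF$, $\mathbf c\in\OF^\times$,
$\xi_0^2+\mathbf b\xi_0+\mathbf{ac}=0$ and $\OF_L=\OF+\OF\xi_0$. We use only that
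$\OF_L\subset M_2(\OF)$ and that the linear map $r$ carries $\OF_L$ bijectively onto
$\OF\times\OF$.

Put $U_0=\OF_L^\times$ and $U_m=1+\p^m\OF_L$ for $m\ge1$. By definition, $c(\Omega)$ is
the least $m$ with $\Omega$ trivial on $U_m$. Since $s\ge0$, we have
\begin{equation}\label{UinH}
 U_{s+m}\subset H_m\qquad(m\ge0).
\end{equation}
If $t\in\OF_L\setminus\p\OF_L$ has top row $(x,y)$, then for $m\ge1$
\begin{equation}\label{crit}
 t\in ZU_m\iff y\in\p^m .
\end{equation}
Indeed, $t\in ZU_m$ gives $y/x\in\p^m$. Conversely, $y\in\p^m$ forces $x\in\OF^\times$ and
$t\in x+\p^m\OF_L=xU_m$. Finally, counting units modulo $\p^m$ gives
\begin{equation}\label{index}
 [\OF_L^\times:\OF^\times U_m]=q^m/L(1,\eta)\qquad(m\ge1).
\end{equation}
In particular $U_{m-1}\not\subset ZU_m$ for every $m\ge1$.

\section{Test vectors for split tori}\label{sec-split}

Realize $\pi$ in its Kirillov model for an additive character $\psi$ of conductor $\OF$,
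and give $\OF^\times$ volume $1$. We recall the following from \cite{JL} and \cite{Sc}.
For a character $\mu$ of $F^\times$, put
\[
 \mathcal Z(\nu,\phi,\mu)=\int_{F^\times}\phi(a)\mu(a)|a|^{\nu-1/2}\,d^\times a .
\]
The quotient $\mathcal Z(\nu,\phi,\mu)/L(\nu,\pi\otimes\mu)$ continues to an entire
function of $\nu$, and at each $\nu$ it is nonzero for some $\phi$. The newvector $\phi_0$
is $\OF^\times$-invariant and supported in $\OF$. It can be scaled so that $\phi_0(1)=1$,
and then $\mathcal Z(\nu,\phi_0,\mu)=L(\nu,\pi\otimes\mu)$ for unramified $\mu$.

\begin{proof}[Proof of Theorem \ref{thm-split}]
The quotient above, at $\nu=1/2$ and $\mu=\Omega_1^{-1}$, is a nonzero element of
$\Hom_T(\pi,\Omega)$. By uniqueness it spans this space. Put $c=c(\Omega_1)$, so that
$(\pi(h_1)\phi_0)(a)=\psi(a\varpi^{-c})\phi_0(a)$. Then
\begin{equation}\label{gauss}
 \mathcal Z(\nu,\pi(h_1)\phi_0,\Omega_1^{-1})=
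 \begin{cases}
  L(\nu,\pi\otimes\Omega_1^{-1})&\text{if }c=0,\\[2pt]
  \int_{\OF^\times}\psi(a\varpi^{-c})\Omega_1^{-1}(a)\,d^\times a&\text{if }c>0,
 \end{cases}
\end{equation}
because for $c>0$ the integrals over $\varpi^j\OF^\times$ with $j>0$ vanish. The Gauss sum
in \eqref{gauss} has absolute value $q^{-c/2}\zeta(1)$. This proves the assertion about
$h_1$. The assertion about $wh_2$ follows, since composing a functional with $\pi(w)$
exchanges $\Omega_1$ and $\Omega_2$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.6]{FMP} one has $c(\Omega_1)\ge c(\Omega_2)$, and the second
alternative is printed with $wh_1$ in place of $wh_2$. The change is needed. Take
$\pi=\chi_1\times\chi_2$ with $c(\chi_1)>c(\chi_2)>0$ and $\Omega_1=\chi_1|\cdot|^{1/2}$.
The functional on $\pi(wh_1)\phi_0$ is then a multiple of
$\int_{\OF^\times}\psi(a\varpi^{-c(\chi_1)})\chi_2^{-1}(a)\,d^\times a=0$. This alternative
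plays no part in Theorem \ref{thm-global}.
\end{remark}

\section{Test vectors for nonsplit tori}\label{sec-field}

In this section $L$ is a field, $c=c(\Omega)\ge1$, and $s\ge0$ is fixed.

\subsection{Double cosets}

\begin{lemma}\label{lem-coset}
Let $g,g'\in G$, with $g'$ not lower triangular. If $r(g')\in r(g)P$ and
$r(g'^{-1})\in r(g^{-1})P$, then $g'\in PgP$.
\end{lemma}

\begin{proof}
Write $r(g')=r(g)p_1$ and $r(g'^{-1})=r(g^{-1})p_2$. Acting on rows, both $g'$ and
$p_2^{-1}gp_1$ send $r(1)$ to $r(g')$ and send $r(g'^{-1})$ to $r(1)$. The rows $r(1)$ and
$r(g'^{-1})$ form a basis, because $g'$ is not lower triangular. Hence
$g'=p_2^{-1}gp_1$.
\end{proof}

\begin{lemma}\label{lem-torus}
If $t,t'\in T\setminus ZU_c$ and $t'\in tU_{c-1}$, then $t'\in PtP$.
\end{lemma}

\begin{proof}
The pair $t^{-1},t'^{-1}$ satisfies the same hypotheses. So by Lemma \ref{lem-coset} it
suffices to show that $r(t')\in r(t)P$ and that $t'$ is not lower triangular. After
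multiplying $t$ and $t'$ by a common scalar, we may assume both lie in
$\OF_L\setminus\p\OF_L$. Their top rows $(x,y)$ and $(x',y')$ are then congruent modulo
$\p^{c-1}$, and $v(y),v(y')\le c-1$ by \eqref{crit}. It follows that $v(y')=v(y)$ and
$x'-x\in y\OF\subset y\p^{-s}$. Now apply \eqref{orbit}.
\end{proof}

\subsection{The integral over the torus}

\begin{proposition}\label{prop-torus}
Let $\Phi:G\to\C$ be bi-invariant under $P$, with $\Phi(1)=1$ and
$\Phi(ug)=\Omega(u)\Phi(g)$ for $u\in ZU_c$. Then $\Phi$ takes a single value $\kappa$ on
$U_{c-1}\setminus ZU_c$, and
\[
 \int_{T/Z}\Phi(t)\,\Omega^{-1}(t)\,dt=(1-\kappa)\,\vol(ZU_c/Z).
\]
\end{proposition}

\begin{proof}
The set $U_{c-1}\setminus ZU_c$ is nonempty, and $\Phi$ is constant on it by Lemma
\ref{lem-torus}. It is stable under multiplication by any $u\in U_{c-1}\cap ZU_c$, so
$\kappa\,\Omega(u)=\kappa$ for such $u$.

Define $\Psi$ on $T$ to be $\kappa\Omega$ on $ZU_c$ and $\Phi$ elsewhere. Then
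$\Psi=\kappa$ on all of $U_{c-1}$, and $\Psi(zt)=\Omega(z)\Psi(t)$ for $z\in Z$. So $\Psi$
is constant on each coset $zU_{c-1}$. Every other coset of $U_{c-1}$ misses $ZU_c$, and
$\Psi$ is constant on it by Lemma \ref{lem-torus}. Since $\Omega$ is nontrivial on
$U_{c-1}$, the integral of $\Psi\Omega^{-1}$ over the compact group $T/Z$ is zero.
Finally, $(\Phi-\Psi)\Omega^{-1}$ is $1-\kappa$ times the characteristic function of
$ZU_c$.
\end{proof}

\subsection{The newvector}

Assume now that $c\ge n=c(\pi)>0$, and take $s=c-n$. The vector $\phi=\pi(h)\phi_0$ spans
the line fixed by $H_n$. Choose a linear form $\lambda$ on $\pi$ with $\lambda(\phi)=1$.
After averaging it over $H_n$, we may assume it is $H_n$-invariant. Put
\[
 \Phi(g)=\lambda(\pi(g)\phi).
\]
Since $P$ and $U_c$ lie in $H_n$, Proposition \ref{prop-torus} applies to $\Phi$.

\begin{proposition}\label{prop-kappa}
For this $\Phi$,
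\[
 \kappa=\begin{cases}
  0&\text{if }c(\omega)=n,\\
  -1/q&\text{if }c(\omega)<n\text{ and }n=1,\\
  -1/(q-1)&\text{if }c(\omega)<n\text{ and }n\ge2.
 \end{cases}
\]
\end{proposition}

\begin{proof}
Write $H_{n-1}=H'\sqcup X$, where $H'$ consists of the elements with upper right entry in
$\p^c$. Thus $H'=h\big(K_1(\p^{n-1})\cap K_0(\p^n)\big)h^{-1}$. Its index $N$ in $H_{n-1}$
is $[K_0(\p^{n-1}):K_0(\p^n)]$, which is $q+1$ if $n=1$ and $q$ if $n\ge2$. The group $H'$
is the product of $H_n$ and the scalars in $\OF^\times\cap(1+\p^{n-1})$. So the mean
$\delta$ of $\Phi$ over $H'$ is $1$ if $c(\omega)<n$, and is $0$ in the remaining case
$c(\omega)=n$.

The set $X$ is closed under inversion. The top rows of its elements lie in
\[
 (1+\p^{n-1})\times\varpi^{c-1}\OF^\times=(1,\varpi^{c-1})P .
\]
By Lemma \ref{lem-coset}, $\Phi$ is constant on $X$. The constant is $\kappa$, because
$X\supset U_{c-1}\setminus ZU_c$ by \eqref{UinH} and \eqref{crit}.

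The average of $\pi(k)\phi$ over $k\in H_{n-1}$ is fixed by $H_{n-1}$, so it is zero by the
minimality of $n$. Applying $\lambda$ gives $\delta+(N-1)\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-field}]
The linear form
\[
 \ell(\phi')=\int_{T/Z}\lambda(\pi(t)\phi')\,\Omega^{-1}(t)\,dt,\qquad\phi'\in\pi,
\]
lies in $\Hom_T(\pi,\Omega)$. By Propositions \ref{prop-torus} and \ref{prop-kappa},
$\ell(\phi)=(1-\kappa)\vol(ZU_c/Z)>0$. Together with uniqueness, this proves the theorem
for $H_n$, the first group in \eqref{groups}.

The automorphism $\iota(g)=g/\det g$ of $G$ exchanges the two groups in \eqref{groups}. On
$T$ it is $t\mapsto\bar t^{\,-1}$, so it preserves each $U_m$. Also
$\pi\circ\iota=\pi\otimes\omega^{-1}$ has conductor exponent $n$. Applying the result just
proved to $\pi\circ\iota$ and $\Omega\circ\iota$ gives the theorem for the second group.
\end{proof}

\section{Local toric integrals}\label{sec-local}

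In this section $F,L,D,\pi,\pi',\Omega$ denote the components at one finite place of the
data in Theorem \ref{thm-global}. Thus $\pi$ and $\Omega$ are unitary and $\omega=1$. Put
$n=c(\pi)$ and $c=c(\Omega)$, where $c=c(\Omega_1)=c(\Omega_2)$ if $L$ is split. Let $e$ be
the ramification index of $L/F$. By \eqref{cond} there are three cases, and in each we
choose $\phi\in\pi'$ as in \cite[Section 7.1]{FMP}.

\begin{itemize}
\item[(a)] $L$ is a field and $c\ge n$. Then $D$ is split: for $n=0$ this is clear, and for
$n>0$ it follows from Theorem \ref{thm-field} and the local dichotomy of \cite{Wa}, which
says that only one of the two quaternion algebras carries a nonzero functional. Embed $T$
as in Section \ref{sec-torus}, take $s=c-n$, and let $\phi$ span the line fixed by $H_n$.
\item[(b)] $L$ is a field and $c=0<n$. Let $\phi$ span the line on which $T$ acts by
$\Omega$.
\item[(c)] $L$ is split. Make $T$ diagonal and take $\phi=\pi(h_1)\phi_0$.
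\end{itemize}
In (b), and in (a) with $n=0$, these are the vectors of Gross and Prasad. Give the image of
$\OF_L^\times$ in $T/Z$ volume $1$, and set
\[
 \Phi(g)=\frac{(\pi'(g)\phi,\phi)}{(\phi,\phi)},\qquad
 I=L(1,\eta)\int_{T/Z}\Phi(t)\,\Omega^{-1}(t)\,dt .
\]
Put $M=1$ if the place lies in $S_0$, and $M=L(1/2,\pi_L\otimes\Omega)/L(1,\pi,\Ad)$
otherwise.

\begin{proposition}\label{prop-local}
We have
\[
 I=q^{-c}M\times\begin{cases}
  \zeta(2)&\text{if }n=c=0,\\
  \zeta(2)L(1,\eta)^2&\text{if }n=0<c,\\
  e\,L(1,\eta)&\text{if }c=0<n,\\
  \zeta(1)L(1,\eta)^2&\text{if }n,c>0.
 \end{cases}
\]
\end{proposition}

Only the first case of the proof goes beyond \cite{MW}. We check the others too, so that all
normalizations are visible.

\begin{proof}
We use the following standard facts about local factors. If $n=1$, then $\pi$ is a twist of
Steinberg by an unramified character of order at most $2$, and $L(1,\pi,\Ad)=\zeta(2)$. If
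$n\ge2$, then $L(\nu,\pi)=1$. If $n\le1$ and $c>0$, then $L(\nu,\pi_L\otimes\Omega)=1$.

\emph{Case (a), $n>0$.} Proposition \ref{prop-torus} and \eqref{index} give
\begin{equation}\label{Ikappa}
 I=q^{-c}L(1,\eta)^2(1-\kappa).
\end{equation}
By Proposition \ref{prop-kappa}, $1-\kappa$ is $1+q^{-1}=\zeta(1)/\zeta(2)$ if $n=1$, and
$\zeta(1)$ if $n\ge2$. In both cases it equals $\zeta(1)M$.

\emph{Case (a), $n=0$.} Let $\alpha^{\pm1}$ be the Satake parameters and put
$\tau=q^{1/2}(\alpha+\alpha^{-1})$. The spherical function of $\pi$ equals $\tau/(q+1)$ at
$\diag(\varpi,1)$ and $(\tau^2-q-1)/(q^2+q)$ at $\diag(\varpi,\varpi^{-1})$. Moreover
\[
 \frac{\zeta(2)}{L(1,\pi,\Ad)}=\frac{(q+1)^2-\tau^2}{q^2+q}.
\]
If $c>0$, then \eqref{Ikappa} still holds. For $u\in U_{c-1}\setminus ZU_c$, the matrix
$h^{-1}uh$ has unit determinant, and the least valuation of its entries is $-1$. So $\kappa$
is the second spherical value above, and $1-\kappa=\zeta(2)M$.

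If $c=0$ and $e=1$, then $T=Z\OF_L^\times$ and $I=L(1,\eta)=q/(q+1)$. This equals
$\zeta(2)M$, because $L(1/2,\pi_L\otimes\Omega)=q^2/((q+1)^2-\tau^2)$.

If $c=0$ and $e=2$, let $\varepsilon=\pm1$ be the value of $\Omega$ on a uniformizer of $L$.
Then $I=1+\varepsilon\tau/(q+1)$. This equals $\zeta(2)M$, because
$L(1/2,\pi_L\otimes\Omega)=q/(q+1-\varepsilon\tau)$.

\emph{Case (b).} The integrand is $1$ and $\vol(T/Z)=e$, so we need $M=1$. Outside $S_0$ we
have $n=e=1$ and $\Omega=1$. Then $\pi_L$ is the Steinberg representation, and
$L(1/2,\pi_L)=\zeta(2)=L(1,\pi,\Ad)$.

\emph{Case (c).} In the Kirillov model the invariant inner product is that of
$L^2(F^\times)$, and all vectors are integrable. Fubini's theorem gives
\begin{equation}\label{fubini}
 \int_{T/Z}\Phi(t)\,\Omega^{-1}(t)\,dt
 =\frac{\big|\int_{F^\times}\phi(a)\Omega_1^{-1}(a)\,d^\times a\big|^2}
       {\int_{F^\times}|\phi(a)|^2\,d^\times a}.
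\end{equation}
By \eqref{gauss}, the numerator is $L(1/2,\pi_L\otimes\Omega)$ if $c=0$, and
$q^{-c}\zeta(1)^2$ if $c>0$. The denominator is $\sum_{j\ge0}|\phi_0(\varpi^j)|^2$. Reading
these values from $\mathcal Z(\nu,\phi_0,1)=L(\nu,\pi)$, we find that it equals
$\zeta(1)L(1,\pi,\Ad)/\zeta(2)$ if $n=0$, equals $L(1,\pi,\Ad)$ if $n=1$, and equals $1$ if
$n\ge2$. Since $L(1,\eta)=\zeta(1)$ and $e=1$, the proposition follows.
\end{proof}

\section{The central-value formula}\label{sec-global}

We return to the global notation of the introduction.

\subsection{The test vector and the archimedean factors}

At finite $v$, let $\phi_v$ be the vector of Section \ref{sec-local}. For almost all $v$, we
choose the identification $D_v\cong M_2(F_v)$ so that it takes the completion of a fixed
maximal order of $D$ to $M_2(\OF_v)$. At infinite $v$, let $\phi_v$ be the vector used in
\cite{MW} and \cite{FMP}: it has minimal weight among the vectors on which the maximal
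compact subgroup of $L_v^\times$ acts by $\Omega_v$. Put $\phi=\otimes_v\phi_v$ and
\[
 \mathcal I_v=L(1,\eta_v)\int_{L_v^\times/F_v^\times}
 \frac{(\pi'_v(t)\phi_v,\phi_v)}{(\phi_v,\phi_v)}\,\Omega_v^{-1}(t)\,dt,
\]
where $dt$ is now the quotient of the local Tamagawa measures.

For $v\mid\infty$, let $J_v$ be the local distribution of Jacquet and Chen \cite{JC},
evaluated on the projection onto $\phi_v$. Concretely, $J_v=1$ if $L_v/F_v=\C/\R$, and $J_v$
is the right side of \eqref{fubini} if $v$ splits. The Martin--Whitehouse constant $C_v$ is
given by
\begin{equation}\label{arch}
 e_v\,L(1,\eta_v)\,J_v
 =C_v\,\frac{L(2,1_{F_v})\,L(1/2,\pi_{L_v}\otimes\Omega_v)}{L(1,\pi_v,\Ad)},
\end{equation}
where $e_v=2$ for $\C/\R$ and $e_v=1$ otherwise. This identity, quoted from \cite{MW}, is how
$C_v$ enters \cite[Section 7.3]{FMP}. We take it as the definition, and, as in \cite{FMP}, we
leave the evaluation of $C_v$ in closed form to \cite{MW}. The left side of \eqref{arch} is
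$\mathcal I_v$. This follows from $\vol(\C^\times/\R^\times)=2$ in the nonsplit case, and
from \eqref{fubini}, whose proof applies unchanged, in the split case.

\subsection{Proof of Theorem \ref{thm-global}}

With our measures, the domain of $P_D$ has volume $2L(1,\eta)$ and the domain of the
Petersson product has volume $2$. Waldspurger's formula (\cite[Proposition 7]{Wa}; see
\cite[Section 2]{CST} for this normalization) states that, for any nonzero factorizable
$\phi\in\pi'$ and any sufficiently large finite set $S$ of places,
\begin{equation}\label{wald}
 \frac{|P_D(\phi)|^2}{(\phi,\phi)}
 =\frac12\cdot\frac{L^S(2,1_F)\,L^S(1/2,\pi_L\otimes\Omega)}{L^S(1,\pi,\Ad)}
 \prod_{v\in S}\mathcal I_v .
\end{equation}
At finite $v$ we have $\mathcal I_v=d_vI_v$, where $I_v$ is the integral of Proposition
\ref{prop-local} and $d_v$ is the ratio of the Tamagawa volumes of $\OF_{L_v}^\times$ and
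$\OF_v^\times$. These ratios satisfy
\[
 \prod_{v<\infty}d_v=\sqrt{\Delta/\Delta_L}.
\]
The conductor of $\Omega_v$ is $\p_v^{c(\Omega_v)}\OF_{L_v}$. When $L_v/F_v$ is ramified,
this holds because a character trivial on $F_v^\times$ has even conductor exponent. Hence
\[
 \prod_{v<\infty}q_v^{-c(\Omega_v)}=c(\Omega)^{-1/2}.
\]

Now substitute Proposition \ref{prop-local} and \eqref{arch} into \eqref{wald}. The factors
$M_v$ and the archimedean $L$-factors complete the ratio of $L$-values to
$L^{S_0}(1/2,\pi_L\otimes\Omega)/L^{S_0}(1,\pi,\Ad)$. A factor $L(2,1_{F_v})$ occurs exactly
at the places outside $S(\pi)$. Each place of $S(\Omega)$ contributes $L(1,\eta_v)^2$, and
also $L(1,1_{F_v})$ if it lies in $S(\pi)$. Each place of $S(\pi)\setminus S(\Omega)$
contributes $e_vL(1,\eta_v)$, and each infinite place contributes $C_v$. The product of these
factors is the formula of Theorem \ref{thm-global}. \qed

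\end{document}
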